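\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Elliptic curves on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold with a holomorphic contact structure is
either a projectivized tangent bundle or a Fano manifold with $b_2=1$,
by \cite{KPSW00}, \cite{Dem02} and \cite{Liu26}. In the second case
Kebekus \cite{Keb01} proved that, except on projective space, the lines
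through a general point span the contact distribution, which is
therefore unique. These Fano manifolds have now been shown to be
homogeneous, see \cite{OAI26}, \cite{HLW26a}, \cite{HLW26b} and the
account in \cite{Fu26}. So there are only finitely many in each
dimension. In dimension three the only one is $\P_3$, and by
\cite{BP12} this remains true among Moishezon manifolds.

We show that all of this rigidity depends on the K\"ahler assumption,
even for simply connected manifolds. In every odd dimension at least
three there are compact, simply connected contact manifolds with $b_2=1$
of infinitely many homotopy types, none of them a projectivized tangent
bundle (theorem~\ref{thm:infinite}). There are also such manifolds which
are covered by lines and violate both conclusions of Kebekus' theorem
(theorem~\ref{thm:lines}). For connected sums of copies of
$S^2\times S^4$ and $S^3\times S^3$ we solve the existence problem
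completely. The Euler characteristic is the only obstruction, and when it
vanishes, \emph{every} almost complex structure is homotopic to a complex
structure which carries a contact form (theorem~\ref{thm:sums}).

The examples come from a surgery which replaces an elliptic curve tangent
to the contact distribution by a Hopf manifold. We apply it to elliptic
bundles in the style of Calabi and Eckmann \cite{CE53}. Contact forms on
elliptic bundles over symplectic manifolds were studied by Foreman
\cite{For00}. The plan of modifying a cyclic quotient of a domain in
$\P_3$ and then gluing copies along lines is due to Kato \cite{Kat82},
who used it to obtain simply connected complex threefolds with $b_2=1$.
What we add is a form of these operations which preserves a contact
structure. In dimension five and higher, the projectivized tangent bundle
of a Calabi--Eckmann manifold is an obvious simply connected example with
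$b_2=1$. No example of that kind exists in dimension three.

The paper stops short of the strongest statement one could hope for. We
do not decide whether a Moishezon contact manifold with $b_2=1$ and
dimension at least five must be homogeneous. None of the manifolds
constructed here is bimeromorphic to a K\"ahler manifold.

\section{Setup}

Homology and cohomology have integer coefficients, and $e(\cdot)$ denotes
the topological Euler characteristic. If $V$ is a vector space, $\P(V)$
is the space of lines in $V$.

\subsection{Contact manifolds}

Let $X$ be a connected complex manifold of dimension $2n+1\geq 3$. A
contact structure on $X$ is the kernel $F\subset T_X$ of a form
$\theta\in H^0(X,\Omega^1_X\otimes L)$ with values in a line bundle $L$,
such that
$$
\theta\wedge(d\theta)^n\in H^0(X,K_X\otimes L^{n+1})
$$
has no zeros. Then $L\cong T_X/F$ and $c_1(X)=(n+1)c_1(L)$. A
\emph{line} is a rational curve of $L$-degree one. If $X$ is compact, two
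$L$-valued contact forms have the same kernel only if they differ by a
constant factor.

\begin{lem}\label{lem:euler}
  Let $X$ be a compact contact threefold and $\ell=c_1(L)$. Then $X$ is
  spin and $2e(X)=2\ell^3-p_1(X)\cdot\ell$.
\end{lem}

\begin{proof}
  We have $c_1(X)=2\ell$, so $X$ is spin and $c_1(F)=\ell$. Expanding
  $c(X)=(1+\ell)(1+\ell+c_2(F))$ gives $c_3(X)=\ell\cdot c_2(F)$ and
  $p_1(X)=c_1(X)^2-2c_2(X)=2\ell^2-2c_2(F)$.
\end{proof}

\subsection{Six-manifolds}\label{sec:wall}

For $k,l\geq 0$ set
$$
M_{k,l}:=\#^k(S^2\times S^4)\ \#\ \#^l(S^3\times S^3).
$$
This manifold is spin. Its first Pontryagin class and all triple products
on $H^2$ vanish, and $e(M_{k,l})=2+2k-2l$. We use two theorems of Wall
\cite[thms.~5 and 9]{Wal66} on closed, oriented, simply connected smooth
spin six-manifolds with torsion-free homology.
\begin{enumerate}
\item[(W1)] Such a manifold is determined up to oriented diffeomorphism
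  by $b_3$, the group $H^2$, the triple product on $H^2$ and the linear
  form on $H^2$ given by $p_1$.
\item[(W2)] The first Chern class gives a bijection from the set of
  homotopy classes of almost complex structures compatible with the
  orientation to $2H^2$.
\end{enumerate}

\begin{rem}\label{rem:diffeo}
  Every automorphism of $H^2(M_{k,l})\cong\Z^k$ is induced by an
  orientation preserving diffeomorphism. Indeed, $M_{k,0}$ bounds the
  boundary connected sum of $k$ copies of $S^2\times D^5$. Handle slides
  induce the elementary matrices, and simultaneous reflection of $S^2$
  and $D^5$ in one summand changes the sign of one generator. These
  generate $\GL_k(\Z)$. After an isotopy such a diffeomorphism fixes a
  disk in $M_{k,0}$, and so extends to $M_{k,l}$.
\end{rem}

\subsection{Elliptic bundles}\label{sec:bundles}

Let $V=\C^{n+1}$, let $E=\C/\Lambda$ be an elliptic curve, and let
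$\alpha\neq\beta$ be complex numbers with
$2\pi i\alpha,\,2\pi i\beta\in\Lambda$. The torus $(\C^*)^2$ acts on
$(V\setminus 0)\times(V^*\setminus 0)\times E$ by
$$
(e^s,e^t)\cdot(x,\xi,\zeta)=(e^sx,\ e^t\xi,\ \zeta+\alpha s+\beta t).
$$
The quotient is a principal $E$-bundle $\pi:Y\to\P(V)\times\P(V^*)$.
Write $h=\sum_j\xi_jx_j$ and
\begin{equation}\label{eq:theta}
  \theta=h\,d\zeta-\alpha\sum_{j=0}^n\xi_j\,dx_j
  -\beta\sum_{j=0}^n x_j\,d\xi_j .
\end{equation}
This form vanishes on the orbits of the torus, and $(e^s,e^t)$ multiplies
it by $e^{s+t}$. It therefore defines a form on $Y$ with values in
$L=\pi^*\O(1,1)$. It is invariant under $\GL(V)$.

\begin{notation}
  An elliptic curve $E=\C/\Lambda$ in a contact manifold is called
  \emph{standard} if it has a neighborhood $E\times B$, with $B$ a
  neighborhood of $0\in\C^{2n}$ and $E=E\times\{0\}$, on which the
  contact structure is the kernel of
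  \begin{equation}\label{eq:standard}
    \theta_0=dz+h\,d\zeta+\sum_{j=2}^{n}(p_j\,dq_j-q_j\,dp_j).
  \end{equation}
  Here $(z,h,p_2,\dots,p_n,q_2,\dots,q_n)$ are the coordinates on
  $\C^{2n}$. The sum is empty if $n=1$.
\end{notation}

\begin{lem}\label{lem:bundle}
  The form $\theta$ is a contact form on $Y$. Every fiber of $\pi$ over
  the divisor $\{h=0\}$ is a standard elliptic curve.
\end{lem}

\begin{proof}
  Over the chart $x=(1,u,x_2,\dots,x_n)$, $\xi=(v,1,\xi_2,\dots,\xi_n)$
  the bundle $Y$ is $E\times\C^{2n}$. Put $r=\sum_{j\geq 2}\xi_jx_j$ and
  \begin{equation}\label{eq:chart}
    h=u+v+r,\quad z=-\alpha u-\beta v-\tfrac{\alpha+\beta}{2}\,r,\quad
    p_j=\tfrac{\beta-\alpha}{2}\,\xi_j,\quad q_j=x_j .
  \end{equation}
  Since $\alpha\neq\beta$, these functions are coordinates on $\C^{2n}$.
  Substitution turns (\ref{eq:theta}) into (\ref{eq:standard}), which is
  a contact form. The $\GL(V)$-translates of the chart cover
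  $\P(V)\times\P(V^*)$, and the orbit of its origin is $\{h=0\}$.
\end{proof}

Three choices of the parameters will be used.
\begin{enumerate}
\item[(I)] The numbers $2\pi i\alpha$ and $2\pi i\beta$ form a basis of
  $\Lambda$. Then the compact torus $S^1\times S^1$ acts simply
  transitively on $E$, and $Y$ is diffeomorphic to
  $S^{2n+1}\times S^{2n+1}$.
\item[(II)] $\Lambda=\Z\cdot 2\pi i\oplus\Z\tau$ and
  $(\alpha,\beta)=(1,0)$. Setting $\zeta=0$ presents $Y$ as the quotient
  of $\Omega=(V\setminus 0)\times\P(V^*)$ by the group generated by
  $x\mapsto e^\tau x$. Thus $Y=S\times\P(V^*)$, where $S$ is a Hopf
  manifold.
\item[(III)] $\Lambda$ is as in (II) and $(\alpha,\beta)=(1,-1)$. Setting
  $\zeta=0$ presents $Y$ as the quotient of
  $$
  \Omega=\P(V\oplus V^*)\setminus\bigl(\P(V)\cup\P(V^*)\bigr)
  $$
  by the group generated by $[x:\xi]\mapsto[e^\tau x:\xi]$. The form
  $\theta$ pulls back to $\sum(x_j\,d\xi_j-\xi_j\,dx_j)$, the usual
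  $\O(2)$-valued contact form on $\P_{2n+1}$.
\end{enumerate}

\begin{rem}\label{rem:topY}
  In cases (II) and (III), $\Omega$ is simply connected and
  $H^2(\Omega)=\Z$, with trivial action of the covering group. Hence
  $\pi_1(Y)=\Z$, generated by the loop $\tau\in\Lambda=\pi_1(E)$ in a
  fiber, and the Wang sequence gives $H^2(Y)\cong H^2(\Omega)=\Z$. The
  class $c_1(L)$ is a generator in case (II) and twice a generator in
  case (III).
\end{rem}

\section{Surgery along elliptic curves}

An ordinary blow-up destroys a contact structure. We will instead use a
weighted blow-up in which the equation of the new divisor is a
multiplicative coordinate on the elliptic curve.

\begin{prop}\label{prop:surgery}
  Let $Y$ be a compact contact manifold, $E=\C/\Lambda\subset Y$ a
  standard elliptic curve and $\gamma\in\Lambda$ a primitive element.
  Then there exist a compact contact manifold $X$, a smooth hypersurface
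  $D\subset X$ and a contact isomorphism $X\setminus D\cong Y\setminus E$
  with the following properties.
  \begin{enumerate}
  \item $D$ is a Hopf manifold, diffeomorphic to $S^1\times S^{4n-1}$.
  \item A small positive loop around $D$ lies in $E\times(B\setminus 0)$
    and is homotopic there to the loop $\gamma$ in a slice
    $E\times\{b\}$.
  \item Near any point of $D$, a branch of
    $w=\exp(2\pi i\zeta/\gamma)$ is a local equation of $D$. The
    functions $z/w^2$, $h/w^2$, $p_j/w$ and $q_j/w$ extend
    holomorphically across $D$, and $w^{-2}\theta_0$ extends to a contact
    form.
  \end{enumerate}
\end{prop}

\begin{proof}
  Since $\gamma$ is primitive, $w$ identifies $E$ with
  $\C^*/\lambda^{\Z}$ for some $\lambda$ with $0<|\lambda|<1$. Replace
  the coordinate $h$ by $y=\frac{\gamma}{2\pi i}h+2z$. Then
  $$
  \theta_0=dz+(y-2z)\frac{dw}{w}+\sum(p_j\,dq_j-q_j\,dp_j).
  $$
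  Let $\C^*$ act on $\C^{2n}$ by
  $t\cdot(z,y,p,q)=(t^2z,\,t^3y,\,tp,\,tq)$. Take a second copy of
  $\C^{2n}$, with points $b'=(z',y',p',q')$, and consider the
  isomorphism
  $$
  \Phi:\C^*\times(\C^{2n}\setminus 0)\to\C^*\times(\C^{2n}\setminus 0),
  \qquad (w,b')\mapsto(w,\,w\cdot b').
  $$
  We have
  $$
  d(w^2z')+(w^3y'-2w^2z')\frac{dw}{w}=w^2(dz'+y'\,dw),
  $$
  and $\Phi^*(p_j\,dq_j-q_j\,dp_j)=w^2(p'_j\,dq'_j-q'_j\,dp'_j)$.
  Therefore
  \begin{equation}\label{eq:key}
    \Phi^*\theta_0=w^2\theta_1,\qquad
    \theta_1=dz'+y'\,dw+\sum(p'_j\,dq'_j-q'_j\,dp'_j).
  \end{equation}
  The point is that $\theta_1$ is a contact form on all of
  $\C\times\C^{2n}$, including the hyperplane $w=0$.

  Under $\Phi$, the covering transformation $w\mapsto\lambda w$ becomes
  $$
  g(w,b')=(\lambda w,\ \lambda^{-1}\cdot b').
  $$
  All weights are positive. So $g$ generates a free and properly
  discontinuous action on the factor $\C^{2n}\setminus 0$, and the
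  quotient $D$ is a Hopf manifold, diffeomorphic to
  $S^1\times S^{4n-1}$. It follows that
  $$
  N:=\bigl(\C\times(\C^{2n}\setminus 0)\bigr)/\langle g\rangle
  $$
  is the total space of a line bundle over $D$, with zero section
  $D=\{w=0\}$. Because $g^*\theta_1=\lambda^{-2}\theta_1$, the kernel of
  $\theta_1$ descends to a contact structure on $N$. By (\ref{eq:key}),
  $\Phi$ induces a contact isomorphism
  $N\setminus D\cong E\times(\C^{2n}\setminus 0)$.

  To glue, consider the continuous function
  $$
  \rho=|z|^{1/2}+|y|^{1/3}+\sum(|p_j|+|q_j|),
  $$
  which satisfies $\rho(t\cdot b)=|t|\rho(b)$. Shrink $B$ so that
  $B=\{\rho<2\varepsilon\}$. On $N\setminus D$ the function $\rho$ equals
  $|w|\rho(b')$, so it extends to a continuous norm on the line bundle
  $N$. Let $X$ be the union of $Y\setminus E$ and the disk bundle
  $\{\rho<2\varepsilon\}\subset N$, identified along
  $E\times(B\setminus 0)$. Level sets of $\rho$ separate any point of
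  $Y\setminus E$ from $D$, so $X$ is Hausdorff. It is compact because it
  is the union of $Y\setminus\{\rho<\varepsilon\}$ and the closed disk
  bundle $\{\rho\leq\varepsilon\}\subset N$.

  Properties (1) and (3) hold by construction. A small loop around $D$ is
  obtained by fixing $b'$ and letting $w$ run once around the origin. Its
  projection to $E$ is $\gamma$, and $B\setminus 0\simeq S^{4n-1}$ is
  simply connected. This gives (2).
\end{proof}

The surgery can be performed along several disjoint curves at once. Its
effect on the topology is as follows.

\begin{lem}\label{lem:topology}
  Let $X$ be obtained from $Y$ by surgery along disjoint standard curves
  $E_1,\dots,E_k$ with primitive classes $\gamma_1,\dots,\gamma_k$. Let
  $D_1,\dots,D_k\subset X$ be the new hypersurfaces and
  $U=X\setminus\bigcup D_j=Y\setminus\bigcup E_j$.
  \begin{enumerate}
  \item The inclusion $U\subset Y$ induces isomorphisms on $\pi_1$, and
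    on $H_i$ and $H^i$ for $i\leq 2$.
  \item $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the normal subgroup
    generated by the $\gamma_j$.
  \item $e(X)=e(Y)$.
  \item There is an exact sequence
    $$
    H^1(U)\to\Z^k\to H^2(X)\to H^2(U)\to\bigoplus_j H^1(D_j)\cong\Z^k .
    $$
    Up to sign, the first map is evaluation on $\gamma_1,\dots,\gamma_k$.
    The second sends the $j$-th basis vector to $[D_j]$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The curves $E_j$ have real codimension $4n\geq 4$, which gives (1).
  Adding the hypersurfaces $D_j$ to $U$ kills exactly the loops around
  them, so (2) follows from proposition~\ref{prop:surgery}(2). Item (3)
  holds because $e(E_j)=e(D_j)=0$. Item (4) is the cohomology sequence of
  the pair $(X,U)$, combined with the Thom isomorphism
  $H^i(X,U)\cong\bigoplus H^{i-2}(D_j)$.
\end{proof}

\section{Connected sums of products of spheres}

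We first apply the surgery to the bundles of type (I). Here the classes
$\gamma_j$ have no influence on the diffeomorphism type, and we can use
them to prescribe the first Chern class.

\begin{prop}\label{prop:sums}
  Let $k\geq 0$ and let $d_1,\dots,d_k$ be any integers. Then there is a
  compact contact threefold $X$, diffeomorphic to $M_{k,k+1}$, and a
  basis $[D_1],\dots,[D_k]$ of $H^2(X)$ such that
  $c_1(L)=\sum d_j[D_j]$.
\end{prop}

\begin{proof}
  Let $Y\approx S^3\times S^3$ be of type (I) with $n=1$. Choose $k$
  distinct fibers $E_1,\dots,E_k$ over the curve $\{h=0\}$. They are
  standard by lemma~\ref{lem:bundle}. The elements
  $$
  \gamma_j=2\pi i\bigl((d_j+1)\alpha+\beta\bigr)\in\Lambda
  $$
  are primitive. Let $X$ be the result of the corresponding surgeries.

  We begin with the diffeomorphism type. By lemma~\ref{lem:topology}, $X$
  is simply connected, $e(X)=0$, and the homology and cohomology of $U$
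  vanish in degrees one and two. Hence the classes $[D_j]$ form a basis
  of $H^2(X)$, and $H_2(X)\cong H_2(X,U)\cong\Z^k$. By Poincar\'e duality
  all homology groups of $X$ are torsion-free, and $e(X)=0$ gives
  $b_3(X)=2k+2$.

  Since $D_j\approx S^1\times S^3$, we have $H^2(D_j)=0$. So
  $a\cdot b\cdot[D_j]=0$ for all $a,b\in H^2(X)$, and all triple products
  vanish. For the same reason the signature of $D_j$ and the first Chern
  class of its normal bundle are zero, so that $p_1(X)\cdot[D_j]=0$.
  Finally $X$ is spin by lemma~\ref{lem:euler}. By (W1), $X$ is
  diffeomorphic to $M_{k,k+1}$.

  It remains to compute $c_1(L)$. Because $2\pi i\alpha$ and
  $2\pi i\beta$ form a basis of $\Lambda$, there is a smooth character
  $\chi:E\to S^1$ with $\chi(i\alpha s+i\beta t)=e^{i(s+t)}$ for all real
  $s,t$. The function
  $$
  \sigma(x,\xi,\zeta)=|x|\,|\xi|\;
  \chi\bigl(\zeta-\alpha\log|x|-\beta\log|\xi|\bigr)
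  $$
  is multiplied by $e^{s+t}$ under $(e^s,e^t)\in(\C^*)^2$. It is
  therefore a smooth section of $L$ on $Y$ without zeros. Its restriction
  trivializes the contact line bundle of $X$ over $U$. Consequently
  $c_1(L)=\sum n_j[D_j]$, where $n_j$ is the winding number of $\sigma$
  along a small loop around $D_j$, measured in a frame of $L$ which
  extends across $D_j$.

  Near $E_j$ the chart (\ref{eq:chart}), translated by an element of
  $\GL(V)$, gives a frame $f$ of $L$ with $\theta=\theta_0\otimes f$.
  This frame is pulled back from the base of $\pi$. On each fiber of
  $\pi$ the function $\sigma/f$ is thus a constant multiple of $\chi$,
  and it winds $d_j+2$ times along $\gamma_j$. By
  proposition~\ref{prop:surgery}(3) and the identity
  $\theta=(w^{-2}\theta_0)\otimes(w^2f)$, the frame which extends across
  $D_j$ is $w^2f$. Proposition~\ref{prop:surgery}(2) now gives
  $n_j=(d_j+2)-2=d_j$.
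\end{proof}

\begin{thm}\label{thm:sums}
  For $M=M_{k,l}$ the following are equivalent.
  \begin{enumerate}
  \item Some complex structure on $M$ carries a holomorphic contact
    structure.
  \item $e(M)=0$, that is, $l=k+1$.
  \item Every almost complex structure on $M$ is homotopic to a complex
    structure which carries a holomorphic contact structure.
  \end{enumerate}
\end{thm}

\begin{proof}
  Since $p_1(M)$ and the triple products vanish, lemma~\ref{lem:euler}
  shows that (1) implies (2). Almost complex structures exist by (W2), so
  (3) implies (1).

  Assume (2), let $J$ be an almost complex structure, and orient $M$ by
  $J$. Choose a basis $a_1,\dots,a_k$ of $H^2(M)$ and write
  $c_1(J)=2\sum d_ja_j$. Let $X$ be the threefold which
  proposition~\ref{prop:sums} associates with $d_1,\dots,d_k$. By (W1)
  and remark~\ref{rem:diffeo} there is an orientation preserving
  diffeomorphism $M\to X$ which pulls $[D_j]$ back to $a_j$ for all $j$.
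  The induced complex structure on $M$ has the same first Chern class as
  $J$. By (W2) it is homotopic to $J$.
\end{proof}

\section{Manifolds with second Betti number one}

For the bundles of types (II) and (III), a single surgery kills the
fundamental group and leaves $H^2$ unchanged.

\begin{lem}\label{lem:one}
  Let $Y$ be of type (II) or (III), and let $X$ be obtained by surgery
  along one fiber $E$ over $\{h=0\}$, with $\gamma=\tau$. Then $X$ is
  simply connected, $e(X)=0$ and $[D]=0$. Restriction to $U$ identifies
  $H^2(X)$ with $H^2(Y)=\Z$.
\end{lem}

\begin{proof}
  By remark~\ref{rem:topY}, $\tau$ generates $\pi_1(Y)=\Z$, and $e(Y)=0$
  because $Y$ is an elliptic bundle. The first two assertions follow from
  lemma~\ref{lem:topology}. The first map in the sequence of
  lemma~\ref{lem:topology}(4) is an isomorphism. Hence $[D]=0$, and
  $H^2(X)\to H^2(U)=\Z$ is injective with torsion-free cokernel. Its
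  image contains $c_1(L)\neq 0$, so it is surjective.
\end{proof}

Type (II) gives manifolds which are covered by lines, as the Fano
manifolds of \cite{Keb01} are, but for which the conclusions of
\cite[thm.~4.4 and cor.~4.5]{Keb01} fail.

\begin{thm}\label{thm:lines}
  For every $n\geq 1$ there is a compact, simply connected contact
  manifold $X$ of dimension $2n+1$ with $H^2(X)=\Z\cdot c_1(L)\cong\Z$
  and with the following properties.
  \begin{enumerate}
  \item There are lines through a general point $x\in X$, and their
    tangent directions span a subspace of $F|_x$ of dimension exactly
    $n$.
  \item $X$ carries a one-parameter family of pairwise distinct contact
    distributions.
  \end{enumerate}
\end{thm}

\begin{proof}
  Apply lemma~\ref{lem:one} to $Y=S\times\P(V^*)$ of type (II), taking
  for $E$ the fiber over the origin of the chart (\ref{eq:chart}). The
  statement about $H^2(X)$ follows from remark~\ref{rem:topY}.

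  Let $x\in U$ be a point such that the fiber $P\cong\P_n$ of $Y\to S$
  through $x$ misses $E$. Such points form a dense open set. The linear
  lines of $P$ through $x$ have $L$-degree one, and their tangent
  directions span $T_P|_x$. Conversely, let $C\subset X$ be any rational
  curve through $x$. It is not contained in $D$, and $D\cdot C=0$ because
  $[D]=0$. So $C$ lies in $U\subset S\times\P(V^*)$. The universal cover
  of $S$ is a domain in $V$, so $S$ contains no rational curves. Hence
  $C\subset P$, which proves (1).

  For $t\in\C$, the substitution $x_0\mapsto x_0+tx_1$, with all other
  variables fixed, induces an automorphism of $Y$. It pulls $\theta$ back
  to the contact form $\theta+t\eta$, where
  $$
  \eta=\xi_0x_1\,d\zeta-\xi_0\,dx_1 .
  $$
  In the chart (\ref{eq:chart}) we have $\eta=uv\,d\zeta-v\,du$. The
  functions $u$ and $v$ are linear combinations of $z$, $h$ and
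  $\sum p_jq_j$. By proposition~\ref{prop:surgery}(3) they are divisible
  by $w^2$ near $D$. As $d\zeta$ is a constant multiple of $dw/w$, the
  form $w^{-2}\eta$ is holomorphic along $D$. So $\eta$ extends to an
  $L$-valued form on $X$.

  Now $(\theta+t\eta)\wedge\bigl(d(\theta+t\eta)\bigr)^n$ is a section of
  the trivial bundle $K_X\otimes L^{n+1}$ on the compact manifold $X$. It
  has no zeros on $U$, and hence none on $X$. Thus all $\theta+t\eta$ are
  contact forms on $X$. They are pairwise non-proportional, because on
  $Y$ the nonzero form $\eta$ vanishes at the points of $E$ while
  $\theta$ does not. This proves (2).
\end{proof}

To obtain infinitely many homotopy types we glue manifolds along
Legendrian projective spaces, following Kato's gluing along lines
\cite{Kat82}.

\begin{notation}
  Give $\P_{2n+1}=\{[x:\xi]\mid x,\xi\in\C^{n+1}\}$ the contact form
  $\sum(x_j\,d\xi_j-\xi_j\,dx_j)$. A submanifold $P$ of a contact
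  manifold is called \emph{flat} if there is a contact isomorphism from a
  neighborhood of $P$ to a neighborhood of $\{\xi=0\}\subset\P_{2n+1}$
  which maps $P$ onto $\{\xi=0\}$. In that case $P\cong\P_n$ and
  $L|_P\cong\O(2)$. The symplectic group acts transitively on Lagrangian
  subspaces, so every linear Legendrian subspace of $\P_{2n+1}$ is flat.
\end{notation}

\begin{lem}\label{lem:sum}
  For $i=1,2$, let $X_i$ be a compact, simply connected contact manifold
  of dimension $2n+1$, and let $P_i\subset X_i$ be a flat submanifold
  such that $H^2(X_i)\to H^2(P_i)$ is an isomorphism. Then there is a
  pair $(X,P)$ with the same properties and with
  $$
  e(X)=e(X_1)+e(X_2)-(2n+2).
  $$
  Given compact sets $K_i\subset X_i\setminus P_i$, we can arrange that
  neighborhoods of $K_1$ and $K_2$ embed into $X\setminus P$.
\end{lem}

\begin{proof}
  Put $T_r=\{|\xi|<r|x|\}\subset\P_{2n+1}$. The maps
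  $[x:\xi]\mapsto[x:c\,\xi]$ preserve the contact structure, so all tubes
  $T_r$ are isomorphic as contact manifolds. We may therefore identify an
  arbitrarily small neighborhood of $P_i$ with $T_3$, and we choose one
  which misses $K_i$.

  The involution $\iota[x:\xi]=[\xi:x]$ changes the sign of the contact
  form. It preserves the shell $T_2\setminus\overline{T}_{1/2}$ and the
  hypersurface $\Sigma=\{|x|=|\xi|\}$, and it exchanges the two sides of
  $\Sigma$. Glue $X_1\setminus\overline{T}_{1/2}$ to
  $X_2\setminus\overline{T}_{1/2}$ along the shell by means of $\iota$.
  The result $X$ is a contact manifold. It is compact and Hausdorff,
  being the union of $X_1\setminus T_1$ and $X_2\setminus T_1$ along
  their common boundary $\Sigma$.

  The hypersurface $\Sigma$ is an $S^{2n+1}$-bundle over $P_i$. So it is
  simply connected and $H^2(\Sigma)\cong H^2(P_i)$. Since $P_i$ has real
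  codimension $2n+2\geq 4$, the manifold $X_i\setminus T_1$ is simply
  connected and has the same $H^2$ as $X_i$. Both restrictions
  $H^2(X_i\setminus T_1)\to H^2(\Sigma)$ are therefore isomorphisms. By
  van Kampen's theorem and the Mayer--Vietoris sequence, $X$ is simply
  connected and $H^2(X)\cong H^2(\Sigma)$. The formula for $e(X)$ follows
  from $e(P_i)=n+1$ and $e(\Sigma)=0$.

  Finally, $P=\{\xi=x\}\subset\Sigma$ is a linear Legendrian subspace
  inside the shell, so it is flat in $X$. It is a section of
  $\Sigma\to P_1$, and hence $H^2(X)\to H^2(P)$ is an isomorphism.
\end{proof}

\begin{thm}\label{thm:infinite}
  For all $n\geq 1$ and $m\geq 1$ there is a compact, simply connected
  contact manifold $X_m$ of dimension $2n+1$ with
  $$
  H^2(X_m)=\Z\cdot a\cong\Z,\qquad c_1(X_m)=(2n+2)\,a,\qquad
  e(X_m)=-(2n+2)(m-1).
  $$
  For fixed $n$, no two of these manifolds are homotopy equivalent. None
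  of them is a projectivized tangent bundle, and none is bimeromorphic to
  a K\"ahler manifold.
\end{thm}

\begin{proof}
  Let $Y=\Omega/\Z$ be of type (III). The linear Legendrian subspace
  $\{\xi=x\}$ lies in $\Omega$, and the composition
  $\Omega\to Y\to\P(V)\times\P(V^*)$ embeds it as the diagonal. The
  covering $\Omega\to Y$ is thus injective on this subspace, and hence on
  a neighborhood of it. So its image $P\subset Y$ is flat. By
  remark~\ref{rem:topY}, $H^2(Y)\to H^2(P)$ is an isomorphism.

  Choose a point of $\{h=0\}$ which is not on the diagonal, and let $X_1$
  be obtained by surgery along the fiber over this point, with
  $\gamma=\tau$. Then $P$ is a flat submanifold of $X_1$ which misses the
  Hopf hypersurface $D$. By lemma~\ref{lem:one}, $e(X_1)=0$ and the pair
  $(X_1,P)$ satisfies the assumptions of lemma~\ref{lem:sum}. Define
  $X_{m+1}$ by applying lemma~\ref{lem:sum} to $X_m$ and $X_1$, in such a
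  way that $D\subset X_1$ survives.

  By induction, $X_m$ is simply connected and has the stated Euler
  characteristic, which distinguishes the homotopy types. Moreover,
  $H^2(X_m)$ restricts isomorphically to a flat submanifold. Let $a$ be
  the class which restricts to the hyperplane class. Then $c_1(L)=2a$ and
  $c_1(X_m)=(2n+2)a$.

  A line in a fiber of a $\P_n$-bundle has anticanonical degree $n+1$,
  which is not divisible by $2n+2$. So $X_m$ is not a projectivized
  tangent bundle. Finally, $X_m$ contains a Hopf manifold, whose first
  Betti number is one. If $X_m$ were bimeromorphic to a K\"ahler
  manifold, then all its compact complex submanifolds would be too, and
  they would have even first Betti number, see \cite{Fuj78} and
  \cite{Var89}.
\end{proof}

In dimension three, where $\P_3$ is the only Moishezon example, finiteness
fails in two different ways.

\begin{cor}
  Compact, simply connected contact threefolds with $b_2=1$ exist with
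  $b_3=4m$ for every $m\geq 1$. Moreover, the single manifold
  $M_{1,2}=(S^2\times S^4)\,\#\,(S^3\times S^3)\,\#\,(S^3\times S^3)$
  underlies infinitely many contact threefolds, no two of which are
  deformation equivalent as complex manifolds.
\end{cor}

\begin{proof}
  For $n=1$ the manifold $X_m$ has $e(X_m)=4-b_3(X_m)$, so
  $b_3(X_m)=4m$. For the second statement, apply
  proposition~\ref{prop:sums} with $k=1$ and $d_1=0,1,2,\dots$. The first
  Chern class is then $2d_1$ times a generator of $H^2$, and its
  divisibility is invariant under deformation.
\end{proof}

\end{document}
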